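\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Th}{\textnormal{\th}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[A characterization of Kerr-Newman without alignment]{A characterization of the Kerr-Newman metric without alignment of the Maxwell field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a stationary, asymptotically flat electrovac space-time of non-zero mass is locally Kerr-Newman in its stationary region if the Ernst two-form is an eigenform of the Weyl tensor. No algebraic condition is imposed on the Maxwell field, and the hypothesis is needed only to infinite order at spatial infinity. A curvature-free condition, functional dependence of the Maxwell invariant and the electromagnetic potential, gives the same conclusion. We also remove the auxiliary two-form from Wong's global characterization.
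\end{abstract}

\maketitle

\section{Introduction}

The Kerr and Kerr-Newman metrics can be recognized among stationary solutions by algebraic relations between their invariant tensors. Such relations allow one to attack black hole uniqueness without assuming axial symmetry, as in the work of Ionescu and Klainerman \cite{IK09} and of Wong and Yu \cite{WY14}. It is therefore of interest to know how few relations suffice.

In vacuum the first result of this kind is due to Simon \cite{Sim84}. Mars \cite{Mar99} gave it a space-time form: the complex Weyl tensor $\cC$ is proportional to the trace-free square of the Ernst two-form $\cF$. He then showed \cite{Mar00} that, given asymptotic flatness and non-zero mass, it is enough for $\cF$ to be an \emph{eigenform} of $\cC$. This condition does not restrict the Petrov type a priori.

With a Maxwell field $\cH$, the known theorems ask for much more. Following work of Bini et al.\ \cite{BCJM04}, Wong \cite{Won09} characterized Kerr-Newman by the vanishing of a two-form $\cB$, which aligns $\cF$ with $\cH$, and of a four-tensor $\mathcal{Q}$, which aligns $\cC$ with both. These are eight complex equations with prescribed factors. Cole and Valiente Kroon \cite{CVK16} recast the result using a Killing spinor aligned with $\cH$. Nozawa \cite{Noz21} gave a version on the space of orbits, and Chen and Wu \cite{CW26} recently classified the solutions with arbitrary factors. All of these assume that the Maxwell field is aligned and that the Weyl tensor is algebraically special. The introduction of \cite{CVK16} points out that no electrovac version of \cite{Mar00} had been obtained, and we know of none since.

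Here we prove such a version, and derive the alignment of the Maxwell field instead of assuming it. Any one of three conditions, imposed only to infinite order at spatial infinity, is shown to characterize Kerr-Newman (Theorem \ref{ThmGlobal}). The first is Mars's eigenform condition. The second says that the invariant $\cH^2$ is a function of the electromagnetic potential; it involves no curvature and no assumption on the mass. Each of these consists of two complex equations. The third is $\mathcal{Q}=0$ with an arbitrary factor. We also prove a local theorem which propagates the conclusion to places where the Killing field is not time-like. As a result, Wong's global theorem holds on the whole manifold with the hypothesis $\cB=0$ deleted.

The main difficulty is the electromagnetic dipole moment. A wrong value of it is invisible to the eigenform condition at leading order, and is excluded only by a computation at the next order. We work with a variant of Nozawa's tensor; its curl equation extends the one he found in vacuum.

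Two limitations should be stated. Mars's vacuum theorem concerns the whole manifold, whereas from the eigenform condition we obtain only the stationary region and, for non-zero charge, the exterior region including the ergoregion. Also, without asymptotic flatness we still need $\cF$ and $\cH$ to be aligned at one point.

Section \ref{SectSetup} contains the definitions and statements. The local theorem is proved in Section \ref{SectLocal} and the global results in Section \ref{SectGlobal}. The appendix lists the tetrad equations that we use.

\section{Set-up and definitions}\label{SectSetup}

\subsection{The basic assumptions}

We use the conventions of \cite{Won09}. The signature is $(-,+,+,+)$. The anti-self-dual part of a real two-form $X$ is $\mathcal{X}=\frac12(X+i{}^*X)$, and $\mathcal{X}^2=\mathcal{X}_{ab}\mathcal{X}^{ab}$. We call $\mathcal{X}$ non-null if $\mathcal{X}^2\neq0$. Its two principal null directions then span a time-like plane, the \emph{principal plane}. With $\mathcal{I}_{abcd}=\frac14(g_{ac}g_{bd}-g_{ad}g_{bc}+i\epsilon_{abcd})$, put
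\[ (\mathcal{X}\tilde\otimes\mathcal{Y})_{abcd}=\tfrac12\mathcal{X}_{ab}\mathcal{Y}_{cd}+\tfrac12\mathcal{Y}_{ab}\mathcal{X}_{cd}-\tfrac13\mathcal{I}_{abcd}\mathcal{X}_{ef}\mathcal{Y}^{ef}. \]
Let $\cC$ be the anti-self-dual part of the Weyl tensor. We say that $\mathcal{X}$ is an \emph{eigenform} if $(\cC\mathcal{X})_{ab}:=\cC_{abcd}\mathcal{X}^{cd}$ is a multiple of $\mathcal{X}_{ab}$.

Throughout we assume the following.
\begin{itemize}
\item[(A)] $(\M,g)$ is a smooth, oriented, connected and simply connected four-dimensional space-time. It carries a two-form $H$ with $d\cH=0$ and $R_{ab}=4\cH_{ac}\bar\cH_b{}^c$, and a non-trivial Killing field $t$ with $\mathcal{L}_tH=0$.
\end{itemize}
For the global results we also assume the following.
\begin{itemize}
\item[(G)] $\M$ contains an end, diffeomorphic to the product of an interval with the exterior of a ball in $\mathbb{R}^3$, on which $t=\partial_0$ and
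\[ |g-g_{\mathrm{Mink}}|+r|\partial g|\le Cr^{-1},\qquad |H|+r|\partial H|\le Cr^{-2}. \]
\end{itemize}
Unlike \cite{Won09}, we do not include in (G) that the mass and charge are non-zero. A tensor on the end is \emph{rapidly decreasing} if its components are $O(r^{-N})$ for every $N$.

\subsection{The Killing symmetry}

Let $\cF$ be the anti-self-dual part of the Ernst two-form $F_{ab}=2\nabla_at_b$. Define $\Xi$ by $d\Xi=i_t\cH$. The identity
\begin{equation}\label{EqKilling}
\nabla_cF_{ab}=2R_{dcab}t^d
\end{equation}
gives $\nabla^a\cF_{ab}=-R_{bd}t^d=4\cH_{ab}\nabla^a\bar\Xi$. Hence for every constant $C_3$,
\begin{equation}\label{EqB}
\cB=\cF-(4\bar\Xi-2\bar C_3)\cH
\end{equation}
solves the source-free Maxwell equations. In particular, if $\cF=\nu\cH$ on a connected open set where $\cH$ is non-null, then $\nu-4\bar\Xi$ is constant there.

Under (G) we normalize $\Xi\to0$ at infinity. We write $M$ for the Komar mass and $Q=\lim 2r\Xi$ for the complex charge, called $q_E+iq_B$ in \cite{Won09}.

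\subsection{Wong's conditions; statement of the main theorems}

For a smooth function $P$ and constants $C_1\neq0$ and $C_3$, consider
\begin{itemize}
\item[(W1)] $P^{-4}=-C_1^2\cH^2$,
\item[(W2)] $\cF=(4\bar\Xi-2\bar C_3)\cH$, that is, $\cB=0$,
\item[(W3)] $\cC=3P\,\cF\tilde\otimes\cH$, that is, $\mathcal{Q}=0$.
\end{itemize}

\begin{thm}[{Wong \cite[Theorem 2, Propositions 5 and 7]{Won09}}]\label{ThmWong}
If (W1)--(W3) hold on a connected open set $\U$, then $C_2=P^{-1}-2\Xi+C_3$ and $C_4=t^2+|2\Xi-C_3|^2$ are constant. If moreover $t$ is time-like somewhere in $\U$, $C_1\bar C_2$ is real and $|C_2|^2-C_4=1$, then $\U$ is locally isometric to a Kerr-Newman space-time of mass $C_1\bar C_2$ and charge $|C_1|$.
\end{thm}

(If $\U$ is not simply connected, one applies the original statement to its universal cover.) Our results are as follows.

\begin{thm}[Main Local Theorem]\label{ThmLocal}
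Assume (A), and let $\U\subset\M$ be open and connected.
\begin{enumerate}
\item[(a)] Suppose (W1) and (W3) hold on $\U$. Suppose $\cF=\nu\cH$ either on a non-empty open subset, or at one point where $\nu\bar C_1\bar P^2/(C_1P)\notin\{\pm\frac43,\pm4\}$. Then (W2) holds on $\U$ for some $C_3$.
\item[(b)] Suppose that on $\U$ the form $\cF$ is a non-null eigenform, and that the projection $t_\parallel$ of $t$ to its principal plane is time-like. If (W1)--(W3) hold on a non-empty open subset, then they hold on $\U$ with the same constants.
\end{enumerate}
\end{thm}

Under (G), let $\M_-$ be the component of $\{t^2<0\}$ that contains the far part of the end.

\begin{thm}[Main Global Theorem]\label{ThmGlobal}
Assume (A), (G), and one of the following.
\begin{enumerate}
\item[(i)] $M\ne0$, and $\cC\cF\otimes\cF-\cF\otimes\cC\cF$ is rapidly decreasing.
\item[(ii)] $H$ does not vanish identically near infinity, and $d(\cH^2)\wedge d\Xi$ is rapidly decreasing.
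\item[(iii)] $MQ\ne0$, and $\cC-\lambda\,\cF\tilde\otimes\cH$ is rapidly decreasing for some function $\lambda$.
\end{enumerate}
Then $\M_-$ is locally isometric to a Kerr-Newman space-time of mass $M$ and charge $|Q|$. If $Q=0$, which is possible only in case (i), then $H=0$ on $\M_-$. If $Q\ne0$, then (W1)--(W3) hold on $\M_-$ with
\begin{equation}\label{EqConstants}
P^{-1}=2\Xi,\qquad C_1=Q,\qquad C_2=C_3=M/\bar Q,\qquad C_4=|C_2|^2-1.
\end{equation}
\end{thm}

When $M\neq0$, let $\M_{\mathrm{ext}}$ be the component, containing the far part of the end, of the set where $\cF$ is non-null and $t_\parallel$ is time-like. In a Kerr-Newman black hole this is the whole region $r>r_+$, including the ergoregion.

\begin{cor}\label{CorGlobal}
Assume (A), (G) and $MQ\neq0$.
\begin{enumerate}
\item[(a)] If $\cF$ is an eigenform on $\M_{\mathrm{ext}}$, then $\M_{\mathrm{ext}}$ is locally isometric to Kerr-Newman.
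\item[(b)] If (W1), with $C_1=Q$, and (W3) hold wherever $\cH^2\ne0$, then $\cH^2$ vanishes nowhere, (W2) holds everywhere, and all of $\M$ is locally isometric to Kerr-Newman.
\end{enumerate}
\end{cor}

Part (b) is \cite[Corollary 3]{Won09} without its second hypothesis.

\begin{rmk}
In charged Kerr-Newman the tensors in (i)--(iii) vanish identically, with $\lambda=3P$. Condition (ii) holds in particular if $Q^2\cH^2=-(2\Xi)^4$ with $Q\neq0$. So this single scalar equation, a form of Coulomb's law, characterizes the family.

No finite rate of decay can replace rapid decrease. Add $r^{-\ell-1}P_\ell(\cos\theta)$, $\ell\ge2$, to the Weyl potential of Schwarzschild near infinity. The resulting static vacuum metric has a non-zero $2^\ell$-pole moment, and differs from Schwarzschild only by $O(r^{-\ell-1})$. A Harrison transformation \cite{SKM03} gives charged examples.
\end{rmk}

\section{Proof of the main local theorem}\label{SectLocal}

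We use the notation and equations of Appendix \ref{SectTetrad}.

\begin{proof}[Proof of Theorem \ref{ThmLocal}(a)]
Take a tetrad with $\phi_0=\phi_2=0$. The equations of the appendix are then exact, and $\cF$ is a multiple of $\cH$ precisely where $\beta=(F_0,F_2)$ vanishes. Condition (W3) reads
\[ \Psi_0=\Psi_4=0,\qquad (\Psi_1,\Psi_2,\Psi_3)=w\,(\tfrac34F_0,F_1,\tfrac34F_2), \]
where $w$ is a constant multiple of $P\phi_1$. By (W1) $w^2/\phi_1$ is constant, so \eqref{EqMax} gives $\Th w=\rho w$ and $\eth w=\tau w$.

Write $\equiv$ for equality modulo smooth multiples of $F_0$ and $F_2$. Put $\hat\rho=\rho+\frac12wt_l$ and $\hat\tau=\tau+\frac12wt_m$. Equations \eqref{EqK1}--\eqref{EqK4} become
\begin{equation}\label{EqGradF0}
(\Th,\eth,\eth',\Th')F_0\equiv-2F_1\,(\kappa,\sigma,\hat\rho,\hat\tau).
\end{equation}
Insert these and \eqref{EqK5}, \eqref{EqK6} into \eqref{EqB1}--\eqref{EqB4}. The result is
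\[ \kappa(3\Psi_2-4\Phi_{11})\equiv\sigma(3\Psi_2+4\Phi_{11})\equiv\hat\rho(\Psi_2+4\Phi_{11})\equiv\hat\tau(\Psi_2-4\Phi_{11})\equiv0. \]
Let $\varrho=\Psi_2/\Phi_{11}$. Together with \eqref{EqGradF0} and the primed equations, we get locally
\begin{equation}\label{EqGronwall}
|(9\varrho^2-16)(\varrho^2-16)|\,|\partial\beta|\le C|\beta|.
\end{equation}
Call $\pm\frac43$ and $\pm4$ the exceptional values. By Gronwall's inequality, a zero of $\beta$ at which $\varrho$ is not exceptional has a neighbourhood on which $\beta=0$.

Where $\cF=\nu\cH$, (W3) gives $-4\Psi_2\cH=\cC\cH=2P\nu\cH^2\,\cH$. Since $2\Phi_{11}=|\cH^2|$, we have $\varrho=\nu\bar C_1\bar P^2/(C_1P)$ there. So under either hypothesis the interior of $\{\beta=0\}$ has a component $\Omega\neq\emptyset$. On $\Omega$, (W2) holds by the observation after \eqref{EqB}, and Theorem \ref{ThmWong} gives $\nu=2(\bar P^{-1}-\bar C_2)$. With $R=C_1P$ and $c=\bar C_2/\bar C_1$, this means
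\begin{equation}\label{EqVarrho}
\varrho R=2\bar R-2c\bar R^2,\qquad dR=-2C_1P^2\,i_t\cH .
\end{equation}

Let $x_0\in\overline\Omega\cap\U$ with $t(x_0)\ne0$. We claim that $x_0\in\Omega$, and may assume that $\varrho(x_0)$ is exceptional. By (W1), $2C_1P^2\cH=\pm(l\wedge n+i\,{}^*(l\wedge n))$. So at $x_0$ the real part of $dR$ lies in the principal plane, the imaginary part lies in its orthogonal complement, and they are not both zero. If $d\varrho(x_0)=0$, then $\varrho\,dR=(2-4c\bar R)\,d\bar R$, and therefore $2-4c\bar R=\pm\varrho$. It follows from \eqref{EqVarrho} that $|\varrho|=|2-2c\bar R|=|1\pm\varrho/2|$. For real $\varrho$ this forces $|\varrho|\in\{2,\frac23\}$, which is not exceptional. Hence $d\varrho(x_0)\ne0$.

Thus the real or the imaginary part of $\varrho-\varrho(x_0)$ is a coordinate $z$ on a box about $x_0$, and \eqref{EqGronwall} gives $|z||\partial\beta|\le C|\beta|$. On each half $\{\pm z>0\}$ of the box, $\beta$ vanishes everywhere or nowhere. One half meets $\Omega$, so $\beta$ vanishes to infinite order on $\{z=0\}$. On the other half, $|z|^{-C}|\beta|$ is non-increasing in $|z|$ and tends to zero as $z\to0$. So $\beta=0$ on the box, proving the claim.

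The zeros of a non-trivial Killing field form submanifolds of codimension at least two. Hence $\U\cap\{t\neq0\}$ is connected and dense, and $\Omega=\U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLocal}(b)]
Let $\Omega$ be the interior of the set where (W1)--(W3) hold with the given constants, and let $x_0\in\overline\Omega\cap\U$. Put $\nu=4\bar\Xi-2\bar C_3$. At $x_0$ we have $\cF=\nu\cH$, so $\nu\ne0$ and $\cH^2\ne0$ nearby.

Near $x_0$ choose a $t$-invariant tetrad with $F_0=F_2=0$. Then $F_1\ne0$ and $t_lt_n>0$, and the eigenform condition says $\Psi_1=\Psi_3=0$. Let $B_i$ be the components of $\cB$ and put
\[ u=(B_0,B_1,B_2,\Psi_0,\Psi_4). \]
Now $\equiv$ denotes equality modulo smooth linear combinations of $u$ and $\bar u$. As $B_0=-\nu\phi_0$ and $B_2=-\nu\phi_2$, we have $\phi_0\equiv\phi_2\equiv0$.

\emph{Step 1: $t_\parallel B_1\equiv0$.} With $w=\Psi_2/F_1$, equations \eqref{EqK1}--\eqref{EqK4} and their primes give
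\begin{equation}\label{EqSpin}
\kappa\equiv\sigma\equiv\kappa'\equiv\sigma'\equiv0,\qquad (\rho,\tau,\rho',\tau')\equiv\tfrac12w\,(-t_l,-t_m,t_n,t_{\bar m}).
\end{equation}
From \eqref{EqMax}, \eqref{EqB2} and \eqref{EqB4},
\[ \Th\Psi_2\equiv2\bar\phi_1\Th\phi_1+3\rho\Psi_2,\qquad \eth\Psi_2\equiv-2\bar\phi_1\eth\phi_1+3\tau\Psi_2 . \]
Combining these with their primes and using \eqref{EqSpin}, we find
\[ t_\parallel\Psi_2\equiv2\bar\phi_1\,t_\parallel\phi_1,\qquad (t-t_\parallel)\Psi_2\equiv-2\bar\phi_1\,(t-t_\parallel)\phi_1 . \]
Since $t$ annihilates $\Psi_2$ and $\phi_1$, adding the two gives $t_\parallel\phi_1\equiv0$. Also $t_\parallel F_1\equiv0$ by \eqref{EqK5} and its prime, and $t_\parallel\Xi=\cH(t,t_\parallel)\equiv0$. Hence $t_\parallel B_1\equiv0$.

\emph{Step 2: an elliptic system.} Regard the tetrad vectors as derivations, and set
\[ L=tt+\frac{t_l}{t_n}\,nn+m\bar m=tt+\frac1{t_n}\,t_\parallel n-(ln-m\bar m). \]
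The first expression shows that $L$ is elliptic with real principal part. So is its prime $L'$. Since $\cB$ is a Maxwell field, it solves a linear wave equation, so $(ln-m\bar m)B_i=O(|u|+|\partial u|)$. Maxwell's equations also give $nB_0\equiv mB_1$. By Step 1, both $t_\parallel nB_0$ and $t_\parallel nB_1$ are therefore $O(|u|+|\partial u|)$. Finally, \eqref{EqB1} and \eqref{EqB3} express $\bar m\Psi_0$ and $n\Psi_0$ linearly in $u$, $\bar u$ and $\partial B_0$. With the primed statements,
\begin{equation}\label{EqSystem}
\begin{split}
|LB_0|+|LB_1|+|L'B_2|&\le C(|u|+|\partial u|),\\
|L\Psi_0|+|L'\Psi_4|&\le C(|u|+|\partial u|+|\partial^2B|).
\end{split}
\end{equation}

\emph{Step 3: $u=0$ near $x_0$.} We use the following Carleman estimate \cite{EI00}. Let $L$ be elliptic of second order with smooth real principal part, and let $\varphi=e^{\gamma\varphi_0}$ with $\varphi_0$ smooth and $d\varphi_0\neq0$. Then for all large $\gamma$, all $s\ge s(\gamma)$ and all $v$ supported in a fixed compact set,
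\[ \gamma\sum_{|\alpha|\le2}\big\|(s\gamma\varphi)^{\frac32-|\alpha|}e^{s\varphi}\partial^\alpha v\big\|_{L^2}^2\le C\|e^{s\varphi}Lv\|^2_{L^2}, \]
with $C$ independent of $s$ and $\gamma$.

The function $u$ vanishes on an open subset of a coordinate ball about $x_0$. Suppose it does not vanish on the ball. Touching its support from outside by a sphere, we find $x_1\in\operatorname{supp}u$ and $\varphi_0$ with $\varphi_0(x_1)=0$, $d\varphi_0(x_1)\ne0$, and $\varphi_0<0$ on the rest of the support near $x_1$. Cut $u$ off to a neighbourhood of $x_1$ on which $\frac12<\varphi<2$. Add the estimates for the $B_i$ to $(s\gamma)^{-1}$ times those for $\Psi_0$ and $\Psi_4$. In weighted norms the left side dominates $\gamma N$, where
\[ N=\|u\|^2+\|\partial u\|^2+(s\gamma)^{-1}\|\partial^2B\|^2 . \]
By \eqref{EqSystem} the right side is at most $CN$, plus cut-off terms supported where $\varphi\le\mathrm{const}<1$. Fix $\gamma$ large and let $s\to\infty$. Then $u=0$ near $x_1$, a contradiction.

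\emph{Step 4.} Near $x_0$ we now have (W2), and $\cC=\lambda\cF\tilde\otimes\cH$ with $\lambda$ a constant multiple of $w/\phi_1$. The relations \eqref{EqSpin} are exact. Substituting $\Psi_2=wF_1$ in \eqref{EqB2}, \eqref{EqB4} and using \eqref{EqK5}, \eqref{EqK6} gives $\Th w=\rho w$ and $\eth w=\tau w$, and likewise the primed equations. So $w^2/\phi_1$ is constant, and hence so is $\lambda^4\cH^2$. Its value is fixed on $\Omega$, so $P=\lambda/3$ satisfies (W1). Thus $x_0\in\Omega$, and $\Omega=\U$.
\end{proof}

\section{Proof of the main global result}\label{SectGlobal}

\subsection{The equations on the space of orbits}

Where $f=-t^2>0$, write locally $g=-f(dx^0+\omega)^2+f^{-1}h$. Let $D$ be the connection of $h$. Dots and cross products refer to $h$ and are complex bilinear. We write $X\odot Y=\frac12(X\otimes Y+Y\otimes X)$, and $\tf$ for the symmetric trace-free part.

Put $\Phi=2\Xi$. Define $\cE$ by $d\cE=2i_t(\cF-4\bar\Xi\cH)$ and $\cE\to1$ at infinity. Then $f=\Re\cE+|\Phi|^2$ and $\cH^2=-D\Phi\cdot D\Phi$. With
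\[ A=f^{-1}i_t\cF=(2f)^{-1}(D\cE+2\bar\Phi D\Phi), \]
we have $Df=f(A+\bar A)$, and the field equations are \cite[Chapter 18]{SKM03}
\begin{equation}\label{EqErnst}
\begin{gathered}
\Delta\cE=2A\cdot D\cE,\qquad \Delta\Phi=2A\cdot D\Phi,\\
\mathrm{Ric}(h)=2A\odot\bar A-2f^{-1}D\Phi\odot D\bar\Phi .
\end{gathered}
\end{equation}
In harmonic coordinates for $h$ this is an analytic elliptic system, so its solutions are real analytic \cite{Tod07}.

Let $G=2fA$. Contracting the anti-self-dual part of \eqref{EqKilling} with $t$ gives, on vectors orthogonal to $t$,
\[ (\nabla G)^\tf=4\,\cC(t,\cdot,t,\cdot)+\big[2D\Phi\odot D\bar\Phi+(2f)^{-1}G\odot\bar G\big]^\tf . \]
The left side equals $[DG+f^{-1}Df\odot G]^\tf$. Therefore
\begin{equation}\label{EqW}
W:=\frac2f\,\cC(t,\cdot,t,\cdot)=\Big[\frac{D^2\cE+2\bar\Phi D^2\Phi}{2f}+A\otimes A\Big]^\tf .
\end{equation}
Contraction with $t$ identifies anti-self-dual forms with complex covectors orthogonal to $t$. So (i) says that $A\times WA$ is rapidly decreasing, and $\cC=\lambda\cF\tilde\otimes\cH$ is equivalent to $W=\lambda(A\odot D\Phi)^\tf$.

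\subsection{Expansions at infinity}

We write $v=O_*(r^s)$ if $\partial^\alpha v=O(r^{s-|\alpha|+\varepsilon})$ for all $\alpha$ and all $\varepsilon>0$. By interpolation, the derivatives of a rapidly decreasing function of this kind are rapidly decreasing. Let $\hat x=dr$. The symbol $v^{(\ell)}$ denotes a Euclidean harmonic function that is homogeneous of degree $-\ell-1$.

We need two standard facts.
\begin{itemize}
\item[(F1)] If $v=O_*(r^{-1})$ and $\Delta_\delta v=O_*(r^{-s-2})$ for an integer $s\ge2$, then $v=v^{(0)}+\dots+v^{(s-2)}+O_*(r^{-s})$; see \cite{Mey63}.
\item[(F2)] Let $\tilde h$ be a Lipschitz metric near $0\in\mathbb{R}^3$. Let $v$ be a smooth vector-valued function that vanishes to infinite order at $0$ and satisfies
\[ |\tilde h^{ij}\partial_i\partial_jv|\le C(|y|^{-1/2}|\partial v|+|y|^{-3/2}|v|). \]
Then $v=0$ near $0$; see \cite[Theorem 17.2.6]{Hor85}, whose proof by a Carleman estimate applies to vector-valued functions, and \cite{Kaz88}.
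\end{itemize}

\begin{lemma}\label{LemExp}
There are harmonic coordinates near infinity in which $h=\delta+O_*(r^{-2})$, $\cE=1-2M/r+O_*(r^{-2})$ and $\Phi=Q/r+O_*(r^{-2})$. Every linear combination $v$ of $\cE-1$ and $\Phi$ either vanishes near infinity, or satisfies, for some $\ell\geq0$,
\begin{equation}\label{EqExp}
v=\Big(1-\frac Mr\Big)v^{(\ell)}+v^{(\ell+1)}+O_*(r^{-\ell-3}),\qquad v^{(\ell)}\neq0 .
\end{equation}
\end{lemma}

\begin{proof}
Asymptotically flat harmonic coordinates exist by \cite[Section 3]{Bar86}. Scaled elliptic estimates for \eqref{EqErnst} show that $h-\delta$, $\cE-1$ and $\Phi$ are $O_*(r^{-1})$. Their Euclidean Laplacians are then $O_*(r^{-4})$. By (F1) each is a constant times $1/r$, up to $O_*(r^{-2})$. For $h-\delta=c_{ij}/r+\cdots$ the harmonic gauge gives $c_{ij}=\frac12c_{kk}\delta_{ij}$, so $c_{ij}=0$. For $\cE$, the real part of the constant is $-2M$. Its imaginary part is proportional to the limit of the flux of the exact form $F$ through large spheres, and so vanishes. In particular $A=Mr^{-2}\hat x+O_*(r^{-3})$.

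If $v=O_*(r^{-\ell-1})$, then $\Delta v=2A\cdot Dv$ and (F1) give $v=v^{(\ell)}+O_*(r^{-\ell-2})$. Hence
\[ \Delta_\delta v=-2M(\ell+1)r^{-3}v^{(\ell)}+O_*(r^{-\ell-5}). \]
The first term is $\Delta_\delta(-Mv^{(\ell)}/r)$. So \eqref{EqExp} holds for some $\ell$, unless $v$ is rapidly decreasing. In that case use the coordinates $y=x/r^2$, in which $\tilde h=r^{-4}h$ is Lipschitz. By covariance of the conformal Laplacian, $rv$ satisfies the inequality in (F2), and so vanishes near infinity.
\end{proof}

\begin{lemma}\label{LemCharge}
Hypothesis (ii) implies $Q\neq0$.
\end{lemma}

\begin{proof}
Let $\Phi^{(k)}=\pi/r^{2k+1}$ be the leading term of $\Phi$, where $\pi\neq0$ is a harmonic polynomial of degree $k$. In the Euclidean metric,
\[ e:=D\Phi^{(k)}\cdot D\Phi^{(k)}=r^{-4k-4}\big[r^2D\pi\cdot D\pi+(2k+1)\pi^2\big]. \]
The leading term of (ii) is $de\wedge d\Phi^{(k)}=0$. Contracting with $r\partial_r$ shows that $e^{k+1}/(\Phi^{(k)})^{2k+4}$ is a constant $c$. Thus
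\[ r^{2k}\big[r^2D\pi\cdot D\pi+(2k+1)\pi^2\big]^{k+1}=c\,\pi^{2k+4}. \]
If $k\ge1$, then the irreducible polynomial $r^2$ divides $\pi$, whether or not $c=0$. This is impossible for a non-zero harmonic polynomial.
\end{proof}

\subsection{The tensor $K$}

Under (ii) put $U=\Phi/Q$. Under (i) or (iii) put $U=(1-\cE)/2M$. Define $\chi$ and $\psi$ by
\[ \cE=1-2MU+2\chi,\qquad \Phi=QU+\psi . \]
Then $\psi=0$ under (ii), $\chi=0$ otherwise, and both are $O_*(r^{-2})$. Set
\[ X=DU,\qquad p=\frac1U,\qquad \mu=\frac{Q\bar\Phi-M}f,\qquad Y=\frac{D\chi+\bar\Phi D\psi}f, \]
so that $A=\mu X+Y$. Write $X^2=X\cdot X$, and define the symmetric tensor
\begin{equation}\label{EqDefK}
K=DX-(3p-\mu)X\otimes X-(\mu-p)X^2h .
\end{equation}
It is a variant of the tensor $N_{ab}$ of \cite{Noz21}. Directly from the definition,
\begin{equation}\label{EqTrace}
\tr K=2Y\cdot X,\qquad D(X^2)=2KX+4pX^2X .
\end{equation}

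For a covector $V$ and a symmetric tensor $T$, let
\begin{gather*}
(V\wedge T)_{kij}=V_kT_{ij}-V_iT_{kj},\qquad(\curl T)_{kij}=D_kT_{ij}-D_iT_{kj},\\
\cR[T]=-(TX)\wedge h-X\wedge T+\tfrac12(\tr T)\,X\wedge h .
\end{gather*}

\begin{lemma}\label{LemCurl}
Near infinity $K=O_*(r^{-5})$, and
\begin{gather}
\curl K=(3p-\mu)X\wedge K+2(p-\mu)(KX)\wedge h+\cR[S],\label{EqCurl}\\
S=2Y\odot(\bar A-\mu X)-2f^{-1}D\psi\odot D\bar\Phi .\nonumber
\end{gather}
\end{lemma}

\begin{proof}
Let $Z=-D\mu-\mu^2X=\mu(\bar A+Y)-Qf^{-1}D\bar\Phi$. Then \eqref{EqErnst} gives $\mathrm{Ric}=2X\odot Z+S$. In three dimensions the Ricci identity reads $\curl DX=\cR[\mathrm{Ric}]$, and
\[ \cR[2X\odot Z]=Z\wedge(X\otimes X)-X^2Z\wedge h . \]
On the other hand, differentiating \eqref{EqDefK} and using \eqref{EqTrace},
\begin{align*}
\curl DX={}&\curl K-(3p-\mu)X\wedge K+2(\mu-p)(KX)\wedge h\\
&+Z\wedge(X\otimes X)-X^2Z\wedge h .
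\end{align*}
The terms $X^2X\wedge h$ have dropped out because their coefficient is
\[ p^2-\mu^2-(3p-\mu)(\mu-p)+4p(\mu-p)=0 . \]
This proves \eqref{EqCurl}.

For the decay, rewrite \eqref{EqDefK} as
\[ K=-p^{-3}\big[\tfrac12D^2(p^2)-(Dp\cdot Dp)h\big]+\mu(X\otimes X-X^2h). \]
By \eqref{EqExp}, $p=r+M-b\cdot\hat x+O_*(r^{-1})$ for a constant complex vector $b$. So the bracket is $Mr^{-1}(\delta-\hat x\otimes\hat x)+O_*(r^{-2})$. The last term is $Mr^{-4}(\delta-\hat x\otimes\hat x)+O_*(r^{-5})$. The terms of order $r^{-4}$ cancel.
\end{proof}

Split $K$ with respect to the Euclidean spheres. Let $\vartheta=K(\hat x,\hat x)$, let $\eta$ be the tangential part of $K\hat x$, and let $\hat K$ be the trace-free part of the restriction of $K$ to the spheres. From now on $\nabla$, $\dv$ and $\Delta_S$ are the operators of these spheres, and $(\nabla\eta)^\circ$ is the symmetric trace-free part of $\nabla\eta$. We write $O_*(r^s)*K$ for an expression linear in $K$ with coefficients $O_*(r^s)$. Homogeneity refers to Cartesian components.

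\begin{lemma}\label{LemModel}
Let $j\ge2$ be an integer, and suppose
\begin{gather*}
\eta=\eta_0+O_*(r^{-1})*K+O_*(r^{-j-4}),\\
\tr K=T_0+O_*(r^{-j-4}),\qquad S=S_0+O_*(r^{-j-3}).
\end{gather*}
Here $\eta_0$ and $T_0$ are homogeneous of degree $-j-3$, and $S_0$ of degree $-j-2$. Then $K=K_0+O_*(r^{-j-4})$ with $K_0$ homogeneous of degree $-j-3$, and $K_0=0$ if $\eta_0$, $T_0$ and $S_0$ vanish. On the unit sphere, $\eta_0$ is a gradient and
\begin{equation}\label{EqModel}
\big(\Delta_S+j(j+1)\big)\dv\eta_0=-\Delta_S\big[(j-1)T_0+S_0(\hat x,\hat x)\big].
\end{equation}
If $S_0=0$, then also $(1-j)\hat K_0=(\nabla\eta_0)^\circ$ there.
\end{lemma}

\begin{proof}
Since $X=-r^{-2}\hat x+O_*(r^{-3})$, equation \eqref{EqCurl} becomes, with Euclidean derivatives,
\begin{equation}\label{EqCurlFlat}
\curl K=-\frac3r\,\hat x\wedge K-\frac2r\,(K\hat x)\wedge\delta+\cR[S]+O_*(r^{-2})*K .
\end{equation}
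Take the components with first index radial, in an orthonormal frame parallel along rays. Modulo $O_*(r^{-2})*K+O_*(r^{-j-5})$ they read
\begin{align*}
(\partial_r+3/r)\eta&=\nabla\vartheta,\\
(\partial_r+2/r)\vartheta&=(\partial_r+4/r)T_0-\dv\eta-r^{-2}S_0(\hat x,\hat x),\\
(\partial_r+4/r)\hat K&=(\nabla\eta)^\circ+r^{-2}\hat S_0 ,
\end{align*}
where $\hat S_0$ is the tangential trace-free part of $S_0$. In the second equation we used that the tangential trace of $K$ is $\tr K-\vartheta$.

Suppose $K=O_*(r^{-s})$ for an integer $s$ with $5\le s\le j+3$; by Lemma \ref{LemCurl} we can start with $s=5$. Then $\eta=\eta_0+O_*(r^{-s-1})$. Multiply the last two equations by $r^2$ and $r^4$ and integrate from infinity. There are no boundary terms, as $s>4$. We get $K=K_0+O_*(r^{-s-1})$, where $K_0$ is homogeneous and linear in $(\eta_0,T_0,S_0)$. We may therefore increase $s$ until $s=j+3$.

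The leading terms of the three equations now give, on the unit sphere,
\[ -j\eta_0=\nabla\vartheta_0,\qquad (j+1)\vartheta_0=\dv\eta_0+(j-1)T_0+S_0(\hat x,\hat x), \]
and the formula for $\hat K_0$. Applying $\Delta_S$ to the second relation gives \eqref{EqModel}.
\end{proof}

\subsection{Alignment of the Maxwell field}

\begin{prop}\label{PropAlign}
Under any of (i)--(iii), $\chi=\psi=0$ near infinity.
\end{prop}

\begin{proof}
Otherwise the non-zero one of $\chi,\psi$ has an expansion \eqref{EqExp} with $\ell\ge1$. We derive a contradiction in each case.

\emph{Case (ii).} We have $\cH^2=-Q^2X^2$, so by \eqref{EqTrace} $X\times KX$ is rapidly decreasing. Also $S=O_*(r^{-\ell-4})$. Lemma \ref{LemModel} applies with $j=\ell+1$, $\eta_0=0$, $S_0=0$ and $T_0=2(\ell+1)r^{-3}\chi^{(\ell)}$. Then \eqref{EqModel} gives $\Delta_S\chi^{(\ell)}=0$, which is false.

In the other two cases $\chi=0$, and \eqref{EqW} and \eqref{EqDefK} give
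\begin{equation}\label{EqWK}
W=\big[\mu K+f^{-1}\bar\Phi D^2\psi+(3p-\mu)\mu X\otimes X+A\otimes A\big]^\tf .
\end{equation}
Let $\Phi^{(k)}$ be the leading term of $\Phi$. Thus $k=0$ if $Q\ne0$, while $k=\ell$ and $\Phi=\psi$ if $Q=0$. Then
\begin{equation}\label{EqSizes}
Y=O_*(r^{-k-\ell-3}),\qquad \tr K=O_*(r^{-k-\ell-5}),\qquad S=O_*(r^{-k-\ell-4}).
\end{equation}

\emph{Case (iii).} Here $k=0$. We may replace $\lambda$ by the quotient of the $(\hat x,\hat x)$ components of $W$ and $(A\odot D\Phi)^\tf$. This changes it by a rapidly decreasing function, and gives $\lambda=3r/Q+O_*(1)$. By \eqref{EqWK} the hypothesis implies
\[ K=\big[(Q\lambda-3p)X\otimes X+\lambda X\odot D\psi\big]^\tf+O_*(r^{-\ell-4}). \]
The $(\hat x,\hat x)$ component shows that $(Q\lambda-3p)r^{-4}=O_*(1)*K+O_*(r^{-\ell-3})$. Therefore, modulo $O_*(r^{-1})*K+O_*(r^{-\ell-4})$,
\[ \eta=-\frac{3}{2Qr}\nabla\psi^{(\ell)},\qquad \hat K=0 . \]
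For $\ell=1$ this contradicts $K=O_*(r^{-5})$. For $\ell\ge2$, Lemma \ref{LemModel} with $j=\ell$ gives $(\nabla\nabla\psi^{(\ell)})^\circ=0$. But only spherical harmonics of degree $0$ or $1$ have vanishing trace-free Hessian.

\emph{Case (i).} Using $\mu X=A-Y$ in \eqref{EqWK}, we get the exact formula
\begin{equation}\label{EqEigen}
A\times WA=A\times\Big\{\mu KA+\frac{\bar\Phi}f\big[(D^2\psi)A-(3p-\mu)(X\cdot A)D\psi\big]\Big\}.
\end{equation}
Define
\[ \Theta=X\cdot D\psi-2pX^2\psi . \]
By \eqref{EqDefK} and \eqref{EqTrace}, modulo multiples of $X$,
\[ (D^2\psi)X-(3p-\mu)X^2D\psi=D\Theta-KD\psi+4p\psi KX . \]
Now $A=\mu X+O_*(r^{-4})$ and $\mu=-M+O_*(r^{-1})$ with $M\ne0$. So the hypothesis and \eqref{EqEigen} give
\begin{equation}\label{EqEigen2}
X\times\big(\mu KX+f^{-1}\bar\Phi D\Theta\big)=O_*(r^{-6})*K+O_*(r^{-k-\ell-10}).
\end{equation}
If $\Theta=\Theta_0+O_*(r^{-d-1})$, with $\Theta_0$ homogeneous of degree $-d$ and $d\le\ell+5$, it follows that
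\begin{equation}\label{EqEta}
\eta=-M^{-1}r^2\,\overline{\Phi^{(k)}}\,\nabla\Theta_0+O_*(r^{-1})*K+O_*(r^{-k-d-1}).
\end{equation}
From the definition, $\Theta=(\ell-1)r^{-3}\psi^{(\ell)}+O_*(r^{-\ell-5})$.

Suppose first that $\ell\ge2$. By \eqref{EqEta} and \eqref{EqSizes}, Lemma \ref{LemModel} applies with $j=k+\ell+1$, $T_0=0$, $S_0=0$, and $\eta_0$ a non-zero multiple of $\overline{\Phi^{(k)}}\nabla\psi^{(\ell)}$ on the unit sphere. By \eqref{EqModel}, $\dv\eta_0$ is a spherical harmonic of degree $j$. It is also a polynomial of degree at most $k+\ell<j$, so it vanishes. Being a gradient, $\eta_0$ vanishes too. This is impossible, since neither of its analytic factors is identically zero.

Now suppose that $\ell=1$, so that $k\in\{0,1\}$. The leading term of $\Theta$ vanishes and we need the next one. By \eqref{EqExp}, up to relative errors $O_*(r^{-2})$,
\[ U=\frac1r-\frac M{r^2}+U^{(1)},\qquad \psi=\Big(1-\frac Mr\Big)\psi^{(1)}+\psi^{(2)}. \]
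Consider the terms of degree $-6$ in $\Theta$. Those containing $M$ are $-7Mr^{-4}\psi^{(1)}$, from $X\cdot D\psi$, and $8Mr^{-4}\psi^{(1)}$, from $-2pX^2\psi$. The others are linear in $\psi^{(2)}$ or bilinear in $U^{(1)}$ and $\psi^{(1)}$, so they are even under $x\mapsto-x$. Hence
\[ \Theta=Mr^{-4}\psi^{(1)}+\Theta_{\mathrm{even}}+O_*(r^{-7}). \]
Thus Lemma \ref{LemModel} applies with $j=k+3$. Put $\varpi=\overline{\Phi^{(k)}}\psi^{(1)}$. On the unit sphere,
\begin{gather*}
\eta_0=-\overline{\Phi^{(k)}}\,\nabla\psi^{(1)}-M^{-1}\overline{\Phi^{(k)}}\,\nabla\Theta_{\mathrm{even}},\\
T_0=4\varpi,\qquad S_0(\hat x,\hat x)=-4(k+1)\varpi .
\end{gather*}
The right side of \eqref{EqModel} is therefore $-4\Delta_S\varpi$. The second term of $\eta_0$ has parity opposite to that of $\varpi$. The first has divergence $-\Delta_S\varpi/(k+1)$. This is clear for $k=0$. For $k=1$ it follows from $\Phi^{(1)}=\psi^{(1)}$ and $\Delta_S\psi^{(1)}=-2\psi^{(1)}$. The part of \eqref{EqModel} with the parity of $\varpi$ is thus
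\[ \big(\Delta_S+j(j+1)-4(k+1)\big)\Delta_S\varpi=0 . \]
The constant in the bracket is $8$ for $k=0$ and $12$ for $k=1$. But $\varpi$ is a polynomial of degree at most two, on which $-\Delta_S$ has only the eigenvalues $0$, $2$ and $6$. So $\varpi$ is constant. A complex linear function has a zero on the unit sphere, so $\varpi=0$. This contradicts $\psi^{(1)}\ne0$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{prop}\label{PropK}
Under any of (i)--(iii), $K=0$ and $X^2=U^4$ near infinity.
\end{prop}

\begin{proof}
By Proposition \ref{PropAlign}, $Y$, $S$ and $\tr K$ vanish near infinity, and
\begin{equation}\label{EqWAligned}
A=\mu X,\qquad W=\mu\,[K+3pX\otimes X]^\tf .
\end{equation}
Each hypothesis now implies that $X\times KX$ is rapidly decreasing. So Lemma \ref{LemModel} applies with vanishing data for every $j$, and $K$ is rapidly decreasing.

We cannot apply (F2) to $K$ directly, because the coefficients $1/r$ in \eqref{EqCurlFlat} are critical. A change of weight removes them. For a trace-free symmetric $T$, the curl of the metric $\tilde h=r^{-4}h$ is
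\[ \widetilde{\curl}\,T=\curl T+\frac2r\,dr\wedge T+\frac2r\,(T\,dr)\wedge h . \]
With $\tilde K=rK$, equation \eqref{EqCurl} therefore gives $\widetilde{\curl}\,\tilde K=O_*(r^{-2})*\tilde K$.

In the coordinates $y=x/r^2$ this reads $\widetilde{\curl}\,\tilde K=c*\tilde K$, where $|c|+|y||\partial c|\le C|y|^{-1/2}$. Since $\tilde K$ is trace-free, its divergence is a trace of its curl. The Laplacian of $\tilde K$ is the divergence of the curl, plus the gradient of the divergence, plus curvature terms. The Christoffel symbols of $\tilde h$ are bounded, and their derivatives are $O(|y|^{-1/2})$. So the components of $\tilde K$ satisfy the inequality in (F2), and $K=0$ near infinity.

Finally, \eqref{EqTrace} shows that $X^2/U^4$ is constant, and its limit at infinity is $1$.
\end{proof}

\begin{lemma}\label{LemNonzero}
Suppose $f(x_0)>0$, and $x_0$ lies in the closure of an open set on which $U\ne0$, $K=0$ and $X^2=U^4$. Then $U(x_0)\neq0$.
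\end{lemma}

\begin{proof}
By analyticity, $X^2=U^4$ and
\[ U\,D^2U=(3-\mu U)X\otimes X+(\mu U-1)X^2h \]
hold near $x_0$. Suppose $U(x_0)=0$. Let $\pi\neq0$, of degree $d\ge1$, be the first term of the Taylor series of $U$ in normal coordinates. The lowest-order terms give $D\pi\cdot D\pi=0$ and $\pi D^2\pi=3D\pi\otimes D\pi$. Contracting twice with the position vector gives $d(d-1)=3d^2$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGlobal}]
By analyticity and Propositions \ref{PropAlign} and \ref{PropK}, the identities $\chi=\psi=0$, $UK=0$ and $X^2=U^4$ hold on $\M_-$. By Lemma \ref{LemNonzero}, $U$ has no zeros there. So \eqref{EqWAligned} holds on $\M_-$ with $K=0$.

If $Q\ne0$, put $P=1/\Phi=p/Q$. Then $X^2=U^4$ is (W1) with $C_1=Q$. The relation $A=\mu X$ is (W2) with $C_3=M/\bar Q$. The relation $W=3P(A\odot D\Phi)^\tf$ is (W3). Since $f=1-2M\Re U+|\Phi|^2$, the remaining constants are as in \eqref{EqConstants}. Theorem \ref{ThmWong} now applies.

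If $Q=0$, then we are in case (i) by Lemma \ref{LemCharge}, and $\Phi=0$. So $\M_-$ is vacuum, $\cC$ is a multiple of $\cF\tilde\otimes\cF$, and $\cF^2=-(1-\cE)^4/(4M^2)\neq0$. These conditions characterize the Kerr metric locally, by Mars's theorem \cite{Mar99} in the form \cite[Theorem 1]{Mar00}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorGlobal}]
(a) Hypothesis (i) holds, so (W1)--(W3) hold near infinity with the constants \eqref{EqConstants}. Apply Theorem \ref{ThmLocal}(b) on $\M_{\mathrm{ext}}$, and then Theorem \ref{ThmWong}.

(b) Let $\U$ be the component of $\{\cH^2\ne0\}$ that contains the far part of the end. Hypothesis (iii) holds. So near infinity (W2) holds, and the given $P$ equals $1/\Phi$, because $\cF\tilde\otimes\cH\neq0$ there. By Theorems \ref{ThmLocal}(a) and \ref{ThmWong}, (W2) and \eqref{EqConstants} hold on $\U$.

Suppose $x_0\in\partial\U$. Then $\cH^2=-\Phi^4/Q^2$ vanishes at $x_0$, so $\Phi(x_0)=0$ and $f(x_0)=1$. On the part of $\U$ near $x_0$, with $U=\Phi/Q$, (W1) gives $X^2=U^4$, while (W3) and \eqref{EqWAligned} give $\mu K=0$. The zeros of $\mu$ have empty interior, as $d\Phi\ne0$, so $K=0$. This contradicts Lemma \ref{LemNonzero}. Hence $\U=\M$, and Theorem \ref{ThmWong} completes the proof.
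\end{proof}

\appendix
\section{Tetrad formalism}\label{SectTetrad}

We use the Geroch-Held-Penrose formalism for the metric $-g$, in the notation of \cite[Section 4.12]{PR84}. The tetrad $(l,n,m,\bar m)$ is oriented so that anti-self-dual forms correspond to unprimed spinors. The components of $\cH$ and $\cC$ are $\phi_i$ and $\Psi_i$, and the Ricci scalars are $\Phi_{ij}=2\phi_i\bar\phi_j$. Writing $t_l=-g(t,l)$, and so on, we have
\[ t=t_nl+t_ln-t_{\bar m}m-t_m\bar m,\qquad t_\parallel=t_nl+t_ln . \]

The sign $\doteq$ means equality up to terms that contain an undifferentiated factor $\phi_0$, $\phi_2$, $\bar\phi_0$ or $\bar\phi_2$. Maxwell's equations are
\begin{equation}\label{EqMax}
\Th\phi_1-\eth'\phi_0\doteq2\rho\phi_1,\qquad \eth\phi_1-\Th'\phi_0\doteq2\tau\phi_1 .
\end{equation}
The Bianchi identities are
\begin{subequations}
\begin{align}
\Th\Psi_1-\eth'\Psi_0-2\bar\phi_1\Th\phi_0&\doteq-\tau'\Psi_0+4\rho\Psi_1-\kappa(3\Psi_2-2\Phi_{11}),\label{EqB1}\\
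\Th'\Psi_0-\eth\Psi_1-2\bar\phi_1\eth\phi_0&\doteq\rho'\Psi_0-4\tau\Psi_1+\sigma(3\Psi_2+2\Phi_{11}),\label{EqB3}\\
\Th\Psi_2-\eth'\Psi_1-2\bar\phi_1\eth'\phi_0&\doteq\sigma'\Psi_0-2\tau'\Psi_1-2\kappa\Psi_3+\rho(3\Psi_2+2\Phi_{11}),\label{EqB2}\\
\Th'\Psi_1-\eth\Psi_2-2\bar\phi_1\Th'\phi_0&\doteq\kappa'\Psi_0+2\rho'\Psi_1+2\sigma\Psi_3-\tau(3\Psi_2-2\Phi_{11}).\label{EqB4}
\end{align}
\end{subequations}
Let $F_i$ be the components of $\cF$, multiplied by the constant that absorbs the numerical factor in \eqref{EqKilling}. Contracting that identity with $l^am^b$ and with $\frac12(l^an^b+\bar m^am^b)$ gives
\begin{subequations}
\begin{align}
\Th F_0+2\kappa F_1&\doteq t_{\bar m}\Psi_0-t_l\Psi_1,\label{EqK1}\\
\eth F_0+2\sigma F_1&\doteq t_n\Psi_0-t_m\Psi_1,\label{EqK2}\\
\eth'F_0+2\rho F_1&\doteq t_{\bar m}\Psi_1-t_l\Psi_2,\label{EqK3}\\
\Th'F_0+2\tau F_1&\doteq t_n\Psi_1-t_m\Psi_2,\label{EqK4}\\
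\Th F_1+\kappa F_2+\tau'F_0&\doteq t_{\bar m}\Psi_1-t_l(\Psi_2+\Phi_{11}),\label{EqK5}\\
\eth F_1+\sigma F_2+\rho'F_0&\doteq t_n\Psi_1-t_m(\Psi_2-\Phi_{11}).\label{EqK6}
\end{align}
\end{subequations}
Every equation has a primed counterpart. Priming exchanges $l\leftrightarrow n$ and $m\leftrightarrow\bar m$, and sends $\Psi_i$, $\phi_i$ and $F_i$ to $\Psi_{4-i}$, $-\phi_{2-i}$ and $-F_{2-i}$. It therefore changes the sign of the function $w$ of Section \ref{SectLocal}.

\end{document}
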